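\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cut}[2]{(#1\,|\,#2)}

\begin{document}

\title{Maximal Real Complete Intersections of Large Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total mod $2$ Betti number of the real locus of a real variety is at most that of its complex locus. We construct nonsingular complete intersections of arbitrary codimension that attain this bound: curves for which at most three of the degrees exceed $2$, surfaces for which at most two do, and threefolds cut out by any number of quadrics. In particular the bound is sharp for complete intersection curves and surfaces of every multidegree in $\PP^4$. We also prove that, for fixed $m$, the largest number of connected components of a nonsingular $m$-dimensional intersection of $c$ real quadrics has order $c^m2^c$.
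\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Harnack \cite{Ha} proved that a nonsingular real plane curve of genus $g$ has at most $g+1$ connected components, and that this number is reached in every degree. His bound is the first case of the Smith--Thom inequality
\begin{equation}\label{eq:ST}
b_*(\RR X)\le b_*(X),
\end{equation}
which compares the total Betti numbers, with coefficients in $\ZZ/2$, of the real and complex loci of a real variety $X$; see \cite{DK}. One calls $X$ \emph{maximal} if equality holds. The second half of Harnack's theorem then becomes a question: does every multidegree contain a maximal nonsingular complete intersection?

Most of the work on this question concerns hypersurfaces, or a fixed number of equations whose degrees tend to infinity. In this paper we fix the dimension and allow any number $c$ of equations. For bounded degrees the right side of \eqref{eq:ST} then grows exponentially with $c$, while the number of coefficients at our disposal grows only polynomially. So we need a construction that can be iterated indefinitely without losing a single homology class.

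\begin{theorem}[{\bf Main Theorem}]\label{thm:main}
There is a maximal nonsingular real complete intersection $X\subset\PP^{m+c}$ of dimension $m$ and multidegree $(d_1,\dots,d_c)$ in each of the following cases:
\begin{enumerate}
\item $m=1$, and at most three of the $d_i$ exceed $2$;
\item $m=2$, and at most two of the $d_i$ exceed $2$;
\item $m=3$, and none of the $d_i$ exceeds $2$.
\end{enumerate}
In case (2) one can arrange that $b_0(\RR X)=p_g(X)+1$ and $b_1(\RR X)=h^{1,1}(X)$.
\end{theorem}

This answers the question for intersections of any number of quadrics up to dimension three, and for all multidegrees of codimension at least two in $\PP^4$. We do not answer it for arbitrary multidegrees. Remark \ref{rem:limits} indicates where the method stops.

\subsection{Components of intersections of quadrics}

The part of the construction that produces connected components works in every dimension.

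\begin{theorem}\label{thm:components}
For all $m,c,d\ge1$ there is a nonsingular real complete intersection $X\subset \PP^{m+c}$ of dimension $m$ and multidegree $(2,\dots,2,d)$ such that $\RR X$ has at least $p_g(X)+1$ connected components.
\end{theorem}

Let $B(m,c)$ be the largest number of components of a nonsingular complete intersection of $c$ real quadrics in $\PP^{m+c}$. The problem of estimating this number is the subject of a paper of Degtyarev, Itenberg and Kharlamov \cite{DIK}, where it is denoted $B^0_{c-1}(m+c)$. They find its order of growth for $c=3$ and its exact value for $m=1$. We obtain its order of growth for every fixed $m$.

\begin{corollary}\label{cor:growth}
For fixed $m\ge1$ and $c\to\infty$,
\[
\bigl(2^{-m}+o(1)\bigr)\frac{c^m2^c}{m!}\;\le\; B(m,c)\;\le\;\bigl(\tfrac12+o(1)\bigr)\frac{c^m2^c}{m!}.
\]
For $m=2$ the constant $\frac12$ can be replaced by $\frac38$.
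\end{corollary}

The upper bounds are standard; the lower bound is the new part.

\subsection{Degenerations and the proof}

We add one equation at a time. Given $Y\subset \PP^n$, we take a hypersurface $X$ of degree $d$ in the cone over $Y$ that is very close to a chain of $d$ copies of $Y$. The $k$th and $(k+1)$st copies are joined along the zero set of a form $g_k$ of degree $k$. The real locus of $X$ is then assembled from pieces of $\RR Y$. In particular, a component of $\RR Y\setminus\{g_k=0\}$ on whose closure $g_{k-1}g_{k+1}$ is positive gives rise to a component of $\RR X$. To secure this positivity we choose two linear forms $a,b$ and take the $g_k$ close to $a^k$ and $b^k$ alternately.

\begin{example}
Let $Y=\PP^1$, and let $g_k$ have $k$ real zeros, near $0$ for odd $k$ and near $\infty$ for even $k$. For $k<d$, each of the $k-1$ short intervals between the zeros of $g_k$ produces an oval. With one further component this makes $\binom{d-1}{2}+1$. This is Harnack's curve.
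\end{example}

The difficulty is to iterate. The construction uses two well placed hyperplane sections of $Y$, and in general it creates only one new such section of $X$. Quadrics are the exception. For $d=2$ the equation of $X$ is $uv+\epsilon h=0$ with $u,v$ linear, and both $u=0$ and $v=0$ are available for the next step.

In dimension greater than one, the forms $g_k$ must themselves be built by the same procedure on the sections $a=0$ and $b=0$. The data that we need therefore form a binary tree of hyperplanes, which we call a \emph{frame}. The central result, Proposition \ref{prop:double}, says that a frame survives the addition of a quadric, in any dimension. On curves and surfaces we carry along extra hyperplanes, and spend one of them on each further equation of large degree.

\subsection{Related Work}

The recursion in Definition \ref{def:cover} is Harnack's \cite{Ha}. Viro \cite{Vi} constructed maximal surfaces of every degree in $\PP^3$, and Itenberg \cite{It} did so by combinatorial patchworking. From these papers we take the alternation between two hyperplanes, and the method of proving that a surface is maximal by computing its Euler characteristic and counting components. The squares of Section \ref{sec:squares} are a variant of the classical notion of a curve in maximal position with respect to several lines; see \cite{Mi}.

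Asymptotically maximal families, in which the degrees tend to infinity, are due to Itenberg and Viro \cite{IV07} for hypersurfaces and to Bertrand \cite{Be} for complete intersections. Itenberg and Viro have announced maximal hypersurfaces of all degrees and dimensions \cite{IV}; see \cite{De26}, and see \cite{De23} for an account in $\PP^4$. The introduction of \cite{DIK} also refers to a Viro--Itenberg construction of maximal complete intersections of any multidegree, which would contain the existence statements of Theorem \ref{thm:main}. We have not seen \cite{IV}, we know of no available proof of that general statement, and we use neither.

In codimension at least two, the closest result is the construction in \cite{DIK}, also of Harnack type, of maximal curves that are intersections of quadrics. This is the case $m=1$, $d_1=\dots=d_c=2$ of our theorem. Pasquereau \cite{Pa} constructs maximal curves of bidegree $(d,d)$ in $\PP^3$. He also proves that patchworking on a single unimodular triangulation cannot give maximal curves in ambient dimension $n\ge4$ when $d>n$. Maximal intersections of a small number of quadrics are studied by Krasnov \cite{Kr} and Tomasini \cite{To}.

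\subsection{Notation and conventions}

\subsubsection{Varieties and forms}
A \emph{form} is a real homogeneous polynomial. A \emph{variety} is a nonsingular real complete intersection in a projective space, possibly the whole space and possibly of dimension zero. We write $Y_f$ for the zero scheme of a form $f$ on $Y$. A finite scheme is \emph{totally real} if it is reduced and all its points are real. The sign of a form of even degree at a real point is well defined. An \emph{oval} is any component of the real locus of a curve. Homology has coefficients in $\ZZ/2$.

\subsubsection{General position}
Forms are in \emph{general position} on $Y$ if their divisors are nonsingular and have normal crossings over $\mathbb{C}$. A small perturbation of $Y$ and of such forms changes the resulting stratification of $\RR Y$ only by a small isotopy. All the conditions defined below are therefore open. When a construction is finished, we always perturb the forms it has produced into general position with each other and with the forms already chosen, using Bertini's theorem.

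\subsubsection{Adjoint numbers}
Put $P_Y(e)=h^0(Y,K_Y(e))$, so that $P_Y(0)=p_g(Y)$. Let $D$ be the degree of $Y$. If $\dim Y=0$ then $P_Y(e)=D$. If $Y$ is a curve of genus $g$ then $P_Y(e)=g-1+eD$ for $e\ge1$. For a nonsingular hyperplane section $B$ of $Y$, adjunction and Kodaira vanishing give
\begin{equation}\label{eq:adj}
P_Y(e+1)=P_Y(e)+P_B(e)\qquad(e\ge1).
\end{equation}
If $Y$ is a surface this holds for $e=0$ too, since $H^1(Y,K_Y)=0$.

\section{Harnack covers}

\subsection{The construction}

\begin{definition}\label{def:cover}
Let $Y\subset\PP^n$ be a variety. Let $g_0=1$, and let $g_1,\dots,g_d$ be forms in general position on $Y$ with $\deg g_k=k$. Let $\ell$ be a new coordinate, and choose numbers $\rho_1=1\gg\rho_2\gg\dots\gg\rho_d>0$. Put $c_k=\rho_1\cdots\rho_k$ and
\[
F_0=1,\qquad F_k=\ell F_{k-1}+c_kg_k,\qquad F=F_d=\sum_{k=0}^dc_k\ell^{d-k}g_k .
\]
The \emph{Harnack cover} of $Y$ defined by $(g_k)$ is the hypersurface $X=\{F=0\}$ in the cone over $Y$ in $\PP^{n+1}$.
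\end{definition}

Here and below, each $\rho_k$ is sufficiently small in terms of the preceding ones and of finitely many data fixed beforehand. The multidegree of $X$ is that of $Y$ followed by $d$. We regard forms on $\PP^n$ as forms on $\PP^{n+1}$. We call a surface $Y$ \emph{balanced} if $\chi(\RR Y)$ equals the signature $\sigma(Y)$.

\begin{lemma}\label{lem:cover}
Let $X$ be a Harnack cover of $Y$.
\begin{enumerate}
\item $X$ is nonsingular and $X_\ell=Y_{g_d}$. If $f_1,\dots,f_r,g_1,\dots,g_d$ are in general position on $Y$, then $f_1,\dots,f_r,\ell$ are in general position on $X$.
\item $P_X(e)=\sum_{k=0}^{d-1}P_Y(e+k)$.
\item Over a given finite set of real points at which no $g_k$ vanishes, the fibers of $X\to Y$ are totally real.
\item If $Y$ is a balanced surface and every $Y_{g_{k-1}}\cap Y_{g_k}$ is totally real, then $X$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
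Let $X^k$ be the hypersurface $F_k=0$ in the cone. It misses the vertex, and $X^1\cong Y$. Identify $Y$ with the section $\ell=0$ of the cone. By induction, $X^k$ is a small perturbation of the union of two nonsingular hypersurfaces $X^{k-1}$ and $Y$, which cross transversally along $Y_{g_{k-1}}$. Near a point of this double locus its equation is $xy+c_k=0$ or $xy+c_kz=0$ in suitable local coordinates, the second case occurring on $Y_{g_k}$. The $f_i$ that vanish at the point can be taken among the remaining coordinates. This proves (1).

The direct image of $\mathcal O_X$ on $Y$ is $\bigoplus_{k=0}^{d-1}\mathcal O_Y(-k)$, so that of $K_X$ is $\bigoplus_{k=0}^{d-1} K_Y(k)$. This gives (2). For (3), the polynomial $F_k$ in $\ell$ is a small perturbation of $\ell F_{k-1}$, which has simple real roots by induction.

For (4), let $D$ be the degree of $Y$, and remove small boxes around the $k(k-1)D$ points of $Y_{g_{k-1}}\cap Y_{g_k}$. Outside the boxes, $\RR X^k$ is obtained from $\RR X^{k-1}\sqcup\RR Y$ by cutting along the double curve and regluing, which preserves the Euler characteristic. In each box two discs are replaced by one. Hence
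\[
\chi(\RR X)=d\,\chi(\RR Y)-D\sum_{k=1}^d k(k-1)=d\,\chi(\RR Y)-\tfrac13D(d^3-d).
\]
A surface of multidegree $(d_i)$ in $\PP^n$ has signature $\frac13(n+1-\sum d_i^2)\prod d_i$. Thus also $\sigma(X)=d\,\sigma(Y)-\frac13D(d^3-d)$.
\end{proof}

\subsection{Pockets}

\begin{definition}
Let $f$ be a product of forms in general position on $Y$, and let $w$ be a form. Either may equal $1$. A \emph{pocket} of $\cut fw$ is a component of $\RR Y\setminus Y_f$ whose closure is disjoint from $Y_w$. We say that $\cut fw$ \emph{holds} on $Y$ if it has at least $P_Y(\deg f)$ pockets.
\end{definition}

Note that $\cut f{ww'}$ implies $\cut fw$. If $\cut 1w$ holds and $Y_w$ has a real point, then $b_0(\RR Y)\ge p_g(Y)+1$.

\begin{definition}\label{def:adapted}
Let $e=\deg f$. A sequence $(g_0,\dots,g_d)$ as in Definition \ref{def:cover}, in general position with the factors of $f$, is \emph{adapted} to $\cut fw$ if the following holds. For each $0\le k\le d$ there is a set $\cR_k$ of $P_Y(e+k)$ pockets of $\cut{fg_k}w$, on whose closures
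\[
g_1\ne0\quad(k=0),\qquad g_{k-1}g_{k+1}>0\quad(0<k<d),\qquad g_{d-1}\neq0\quad(k=d).
\]
\end{definition}

Fix an adapted sequence. Let $\widetilde Y\subset S^n$ be the preimage of $\RR Y$ in the unit sphere. We identify
\[
M=\{(\theta,\ell)\in\widetilde Y\times\RR_{>0}\mid f(\theta)\ne0\}
\]
with the set of real points of the cone, other than the vertex, at which $f\ell\ne0$. Choose auxiliary numbers $\rho_0\gg1$ and $0<\rho_{d+1}\ll\rho_d$. Put $r_k=\sqrt{\rho_k\rho_{k+1}}$ for $0\le k\le d$, and put $r_{-1}=\infty$, $r_{d+1}=0$.

The product of two consecutive $g_k$ has odd degree. So each $R\in\cR_k$ has a unique lift $R^+\subset\widetilde Y$ on which the sign of $g_k$ is opposite to that of its neighbors in the sequence. Choose a point $\theta_R\in R^+$, before choosing the $\rho_j$.

\begin{lemma}\label{lem:box}
For $R\in\cR_k$, the point $(\theta_R,r_k)$ lies in a component $T(k,R)$ of $M\setminus X$ that is contained in the box $R^+\times(r_{k+1},r_{k-1})$. These components are pairwise distinct.
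\end{lemma}

\begin{proof}
Put $\tau_j=c_j\ell^{d-j}$, so that $F=\sum\tau_jg_j$ and $\tau_j/\tau_{j-1}=\rho_j/\ell$. For $\ell\le r_j$ the weight $\tau_j$ is much larger than all earlier weights, and for $\ell\ge r_j$ it is much larger than all later ones.

Let $s$ be the sign of $g_k$ on $R^+$, and suppose that $0<k<d$. Then $sF>0$ at $(\theta_R,r_k)$. On the closure of $R^+$ the functions $sg_{k\pm1}$ are negative and bounded away from zero. So $sF<0$ on the two ends $\ell=r_{k\pm1}$ of the box. The rest of the frontier of the box in $M$ lies in $\{g_k=0\}$. There $\tau_{k-1}g_{k-1}+\tau_{k+1}g_{k+1}$ dominates the other terms, so again $sF<0$. Hence $T(k,R)$ lies in the box. For $k=0$ and $k=d$ the argument is the same, with one neighbor and one end omitted.

The component $T(k,R)$ meets the level $\ell=r_j$ only for $j=k$, so it determines $k$. Its projection to $\RR Y$ then determines $R$.
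\end{proof}

\begin{proposition}\label{prop:pockets}
If $(g_k)$ is adapted to $\cut fw$, then $\cut f{w\ell}$ and $\cut{f\ell}w$ hold on $X$. The pockets can be taken inside the boxes of Lemma \ref{lem:box}, with $k<d$ in the first case and $k>0$ in the second.
\end{proposition}

\begin{proof}
The set $\RR X\cap M$ is a smooth hypersurface in $M$, across which $F$ changes sign. So the frontier of $T(k,R)$ in $M$ is a union of components of $\RR X\cap M$, and these lie in the box. Regard this frontier as an element of the $\ZZ/2$-vector space with basis $\pi_0(\RR X\cap M)$.

Suppose that the frontiers of a nonempty collection of the $T(k,R)$ add up to zero. Then the union of their closures is open and closed in $M$, so it contains a whole ray $\{\theta\}\times\RR_{>0}$. The collection must therefore have a member with $k=0$ and a member with $k=d$.

It follows that the boxes with $k<d$ contain at least $\sum_{k<d}P_Y(e+k)=P_X(e)$ components of $\RR X\cap M$. Their closures avoid $\ell=0$ and $w=0$, so they are pockets of $\cut f{w\ell}$. In the same way the boxes with $k>0$ contain at least $\sum_{k>0}P_Y(e+k)=P_X(e+1)$ pockets of $\cut{f\ell}w$.
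\end{proof}

For $d=2$ we write the sequence as $(1,a,h)$, and put $\epsilon=\rho_2$, $u=\ell$ and $v=\ell+a$. We call
\begin{equation}\label{eq:double}
X=\{uv+\epsilon h=0\}
\end{equation}
the \emph{double cover} defined by $(1,a,h)$. Its deck transformation $\iota$ sends $u$ to $-v$ and fixes the forms on $\PP^n$. We have $X_u=Y_h$, and $v=a$ on $X_u$.

\begin{corollary}\label{cor:double}
If $(1,a,h)$ is adapted to $\cut fw$, then $\cut f{wu}$, $\cut f{wv}$, $\cut{fu}{wv}$ and $\cut{fv}{wu}$ hold on the double cover.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:pockets} and the symmetry $\iota$, it suffices to check that $v\ne0$ at the points of $X$ in the closures of the boxes with $k=1,2$. For $k=1$ we have $uv=-\epsilon h\ne0$. For $k=2$ the function $|a|$ is bounded below, while $\ell\le\sqrt\epsilon$.
\end{proof}

\subsection{Thickening a hyperplane section}\label{sec:thick}

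A Harnack cover of a hyperplane section of $Y$ can be moved into $Y$. Let $B=Y_b$ be a nonsingular hyperplane section. Let $B'$ be the Harnack cover of $B$ defined by $(g'_0,\dots,g'_k)$, with coefficients $c_j$. For small $t>0$ we call
\[
G_t=\sum_{j=0}^kc_jt^jb^{k-j}g'_j
\]
the \emph{thickening} of $b$ by this sequence. It tends to $b^k$ as $t\to0$.

Take coordinates $(x,b)$ on $\PP^n$ and substitute $b=t\ell$. As $t\to0$, the equations of $Y$ tend to those of the cone over $B$, and $t^{-k}G_t$ tends to the equation of $B'$. Any fixed form $f(x,b)$ tends to $f(x,0)$. Thus, \emph{up to a projective transformation, $Y_{G_t}$ is a small perturbation of $B'$}. Under this identification $b$ corresponds to $\ell$, and other fixed forms correspond to small perturbations of their restrictions to $b=0$. All open properties of $B'$ therefore pass to $Y_{G_t}$.

\begin{lemma}\label{lem:thick}
Suppose that $(g'_j)$ is adapted to $\cut fw$ on $B$, with sets of pockets $\cR_j$. Suppose that $\cut{fb}w$ holds on $Y$, with pockets $Q$ whose closures are disjoint from $B\cap Y_{g'_1}$. Let $N$ be a neighborhood in $\RR Y$ of the closures of the $Q$ and of the members of $\cR_1,\dots,\cR_{k-1}$. Then for small $t$ the statement $\cut{fG_t}w$ holds on $Y$, with pockets whose closures lie in $N$.
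\end{lemma}

\begin{proof}
General position follows from Lemma \ref{lem:cover}(1). We may assume that $w\neq0$ on $N$. Let $e=\deg f$.

For $0<j<k$, the components $T(j,R)$ of Lemma \ref{lem:box} have compact closure in the cone over $B$ with its vertex and the section $\ell=0$ removed. They persist for small $t$. After undoing the substitution we get $\sum_{j=1}^{k-1}P_B(e+j)$ components of $\RR Y\setminus Y_{fG_t}$. As $t\to0$, each of them approaches the closure of its $R$.

Next let $Z$ be the union of the compact sets $\overline Q\cap B$. Near $Z$ we have $g_1'\ne0$, so the equation of $B'$ has a simple real root $\ell$ close to $-g'_1$. Hence, near $Z$, the real zero set of $G_t$ contains a hypersurface that tends to $\RR B$ in the $C^1$ topology. There is a diffeomorphism $\phi_t$ of $\RR Y$, tending to the identity and preserving $Y_f$, that carries $\RR B$ to this hypersurface near $Z$. The frontier of $\phi_t(Q)$ lies in $Y_{fG_t}$. So $\phi_t(Q)$ contains the component of $\RR Y\setminus Y_{fG_t}$ through a fixed point of $Q$.

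This gives $P_Y(e+1)$ distinct components. They differ from the earlier ones, which approach $B$. By \eqref{eq:adj} the total is $P_Y(e+k)$.
\end{proof}

\section{Frames}

\subsection{Definition of a frame}

\begin{definition}\label{def:frame}
A \emph{frame} on $Y$ is a pair $(a,b)$ of linear forms in general position together with, if $\dim Y>0$, frames on $Y_a$ and $Y_b$. A \emph{background} is a pair $\cut fw$ of products of linear forms. The frame \emph{fits} the background if
\begin{enumerate}
\item[(F1)] $\cut f{wa}$, $\cut f{wb}$, $\cut{fa}{wb}$ and $\cut{fb}{wa}$ hold on $Y$,
\end{enumerate}
and if, when $\dim Y>0$, the following hold as stated and with $a,b$ exchanged:
\begin{enumerate}
\item[(F2)] the frame $(a',b')$ on $Y_b$ fits $\cut f{wa}$;
\item[(F3)] the pockets counted in $\cut{fb}{wa}$ can be chosen with closures disjoint from $Y_b\cap Y_{a'b'}$.
\end{enumerate}
\end{definition}

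In dimension zero, for forms in general position, (F1) says just that $Y$ is totally real. By (F2), a variety with a frame that fits some background has a real point.

\begin{example}\label{ex:linear}
A general frame on $\PP^m$ fits $\cut11$. Indeed, on the linear sections $\PP^j$ with $j>0$ no pockets are required, because $P_{\PP^j}(0)=P_{\PP^j}(1)=0$.
\end{example}

\subsection{Frames give adapted sequences}

We say that $(g_0,\dots,g_d)$ is \emph{close to} $(a,b)$ if $g_k$ is close to $b^k$ when $d-k$ is even, and close to $a^k$ when $d-k$ is odd.

\begin{proposition}\label{prop:adapted}
Suppose that a frame $(a,b)$ on $Y$ fits finitely many given backgrounds. For every $d\ge1$ there are sequences $(g_0,\dots,g_d)$, arbitrarily close to $(a,b)$ and with $g_1\in\{a,b\}$, that are adapted to all of them.
\end{proposition}

\begin{proof}
If $\dim Y=0$, take powers of $a$ and $b$. Otherwise argue by induction on the dimension. The form $g_1$ is determined by the parity of $d$.

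Let $k\ge2$ with $d-k$ even. By (F2) there is a sequence $(g'_0,\dots,g'_k)$ on $Y_b$, with $g'_1\in\{a',b'\}$, that is adapted to $\cut f{wa}$ for each given background $\cut fw$. Let $g_k$ be the thickening of $b$ by this sequence. By (F3) and Lemma \ref{lem:thick}, the statement $\cut{fg_k}{wa}$ holds. Its pockets lie in a compact set that is disjoint from $Y_{wa}$ and does not depend on the small parameter $t$. When $d-k$ is odd, exchange $a$ and $b$. For $k=0,1$ take the pockets supplied by (F1).

Now let all the parameters $t$ tend to zero. On the compact set attached to $k$, the neighbors of $g_k$ tend to powers of a single nonvanishing linear form. This gives the inequalities of Definition \ref{def:adapted}. Finally perturb $g_2,\dots,g_d$ into general position.
\end{proof}

\begin{remark}\label{rem:freedom}
The proof may be run with any sequences on $Y_a$ and $Y_b$ that have the stated properties. Their parameters $\rho_j$, and then the parameters $t$, may be taken as small as we please.
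\end{remark}

\subsection{Double covers inherit frames}

\begin{proposition}\label{prop:double}
Suppose that a frame $(a,b)$ on $Y$ fits finitely many given backgrounds. There are quadrics $h$ arbitrarily close to $b^2$ such that $(1,a,h)$ is adapted to these backgrounds and, for all small $\epsilon$, the double cover \eqref{eq:double} has a frame $(u,v)$ that fits them.
\end{proposition}

\begin{proof}
We use induction on $\dim Y$. Once $(1,a,h)$ is adapted, (F1) is Corollary \ref{cor:double}. In dimension zero we take $h=b^2$, and there is nothing more to prove.

Let $\dim Y>0$. Apply the proposition to the frame $(a',b')$ on $B=Y_b$ and the backgrounds $\cut f{wa}$, obtaining $h'$ and $\epsilon'$. By (F3) we may take $h'$ so close to $b'^2$ that it does not vanish on $\overline Q\cap B$ for the chosen pockets $Q$ of $\cut{fb}{wa}$. Let $h$ be the thickening of $b$ by $(1,a',h')$, that is,
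\begin{equation}\label{eq:h}
h=u'v'+\epsilon't^2h',\qquad u'=b,\quad v'=b+ta'.
\end{equation}
By Remark \ref{rem:freedom}, the sequence $(1,a,h)$ is adapted to the given backgrounds for small $t$. The perturbation of $h$ into general position does not affect the open conditions that we check next.

The variety $S=Y_h$ is a small perturbation of the double cover of $B$. So it has a frame $(u',v')$ that fits each $\cut f{wa}$. Since $X_u=S$, and $v=a$ there, this is (F2) for $X_u$.

For (F3), consider the pockets of $\cut{fu}{wv}$ given by Corollary \ref{cor:double}. Those in boxes with $k=1$ have closures disjoint from $X_u$. The closure of any other one meets $X_u$ inside $\overline R\cap S$, where $R$ is a pocket of $\cut{fh}{wa}$ supplied by Lemma \ref{lem:thick}. As $t\to0$, the set $\overline R\cap S$ approaches the union of the sets $\overline Q\cap B$ and the closures of the pockets in $\cR_1$ on $B$. The form $h'$ vanishes on none of these. On $S$ we have $u'v'=-\epsilon't^2h'$, so $u'v'\ne0$ on $\overline R\cap S$. This is (F3) for $X_u$.

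Finally, transport the frame on $X_u$ to $X_v$ by $\iota$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:components} and Corollary \ref{cor:growth}}

Start from Example \ref{ex:linear} and apply Proposition \ref{prop:double} $c-1$ times. This gives an $m$-dimensional intersection $Y$ of $c-1$ quadrics with a frame that fits $\cut11$. By Propositions \ref{prop:adapted} and \ref{prop:pockets}, it has a Harnack cover $X$ of degree $d$ on which $\cut1\ell$ holds. The section $X_\ell$ is a perturbation of a Harnack cover of $Y_b$, so it has a real point by Lemma \ref{lem:cover}(3). This proves Theorem \ref{thm:components}.

For an intersection $X$ of $c$ quadrics in $\PP^{m+c}$ we have $K_X=\mathcal O(c-m-1)$, and the Hilbert series is $(1+z)^c/(1-z)^{m+1}$. Therefore
\[
p_g(X)=\sum_{j=0}^{c-m-1}\binom cj\binom{c-1-j}{m}\sim 2^c\,\frac{(c/2)^m}{m!},
\]
since the binomial distribution concentrates at $j=c/2$. This gives the lower bound in Corollary \ref{cor:growth}.

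The Euler characteristic of $X$ is $2^c$ times the coefficient of $z^m$ in $(1+z)^{m+c+1}(1+2z)^{-c}$. By the Lefschetz theorem, $b_*(X)\sim c^m2^c/m!$. The upper bound follows from $2b_0(\RR X)\le b_*(\RR X)$ and \eqref{eq:ST}. For $m=2$ use instead $4b_0(\RR X)=b_*(\RR X)+\chi(\RR X)$ and the Comessatti inequality $\chi(\RR X)\le h^{1,1}(X)$ (see \cite{DK}), where $h^{1,1}(X)=b_*(X)-2-2p_g(X)$. \qed

\section{Curves and surfaces}

\subsection{Squares}\label{sec:squares}

On a curve, with all forms in general position, a frame $(a,b)$ fits a background exactly when (F1) holds and $Y_a,Y_b$ are totally real.

\begin{definition}
A \emph{square} $(a,b;p,q)$ on a curve consists of four linear forms in general position, with totally real zeros, such that the frame $(a,b)$ fits the four backgrounds $\cut fw$ with $fw=pq$.
\end{definition}

\begin{example}\label{ex:square}
Four linear forms on $\PP^1$ whose zeros lie in the cyclic order $a,p,b,q$ form a square. Indeed $P_{\PP^1}(e)=e-1$ for $e\ge1$, and in each statement of (F1) the points to be avoided lie in a single component of the complement of the points removed.
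\end{example}

\begin{lemma}\label{lem:curve}
Let $Y$ be a curve with a frame $(a,b)$ that fits $\cut fw$. Every sequence $(g_k)$ in general position that is sufficiently close to $(a,b)$, and has totally real zeros, is adapted to $\cut fw$. If $(a,b;p,q)$ is a square and $(1,a,h)$ is such a sequence, then $(u,v;p,q)$ is a square on the double cover.
\end{lemma}

\begin{proof}
Let $D$ be the degree of $Y$, and suppose that $g_k$ is close to $b^k$, with $k\ge1$. Each zero of $b$ splits into $k$ zeros of $g_k$. The pockets of $\cut{fb}{wa}$ persist, and $(k-1)D$ short intervals are added, so the count is $P_Y(\deg f+k)$. All of them stay away from $Y_a$, which gives the required signs. The case $k=0$ is contained in (F1). The last assertion follows from Corollary \ref{cor:double} and Lemma \ref{lem:cover}(3).
\end{proof}

The sequences of Proposition \ref{prop:adapted} on a curve have totally real zeros, by Lemma \ref{lem:cover}(3) and Section \ref{sec:thick}.

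\subsection{Proof of the Main Theorem for curves}

By Example \ref{ex:square} and Lemma \ref{lem:curve}, there is a curve $Y$ cut out by any given number of quadrics that carries a square $(a,b;p,q)$. We take three successive Harnack covers $X',X'',X'''$ of arbitrary degrees, with new coordinates $\ell',\ell'',\ell'''$, using Propositions \ref{prop:adapted} and \ref{prop:pockets}. At each stage the new coordinate has totally real zeros. So do the forms of the backgrounds, by Lemma \ref{lem:cover}(3).

For $X'$ use the frame $(a,b)$ and the four backgrounds of the square. On $X'$ the statement $\cut fw$ then holds for every factorization $fw=\ell'pq$. So the frame $(p,q)$ on $X'$ fits $\cut{\ell'}1$ and $\cut1{\ell'}$.

For $X''$ use this frame and these two backgrounds. On $X''$ the statement $\cut fw$ holds whenever $fw=\ell'\ell''$. So the frame $(\ell',\ell'')$ fits $\cut11$, and we use it for $X'''$.

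On each of the three covers $\cut1\ell$ holds for the newest coordinate $\ell$, and $\ell$ has real zeros. So each cover has at least $g+1$ ovals, where $g$ is its genus, and is maximal. \qed

\subsection{Triangles}

\begin{lemma}\label{lem:balanced}
A balanced surface $Y$ with $b_0(\RR Y)\ge p_g+1$ is maximal, and has $b_0(\RR Y)=p_g+1$ and $b_1(\RR Y)=h^{1,1}$.
\end{lemma}

\begin{proof}
The Hodge index theorem gives $\sigma=4p_g+2-b_2(Y)$. So
\[
b_*(\RR Y)=4b_0(\RR Y)-\chi(\RR Y)\ge 4p_g+4-\sigma=b_2(Y)+2=b_*(Y).
\]
Equality holds by \eqref{eq:ST}.
\end{proof}

\begin{lemma}\label{lem:real}
Let $Y$ be a surface as in Proposition \ref{prop:adapted} or \ref{prop:double}, with $Y_a\cap Y_b$ totally real. Then the sequence can be chosen with every $Y_{g_{k-1}}\cap Y_{g_k}$ totally real. If $A$ is a linear form with $Y_a\cap Y_A$ and $Y_b\cap Y_A$ totally real, we may also arrange that every $Y_{g_k}\cap Y_A$ is totally real.
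\end{lemma}

\begin{proof}
Suppose that $g_{k-1}$ and $g_k$ are thickenings of $a$ and $b$, with parameters $t'$ and $t$. In an affine chart, use $a,b$ as local coordinates at a point of $Y_a\cap Y_b$, and substitute $a=t'\alpha$, $b=t\beta$. As $t,t'\to0$, the rescaled equations tend to a polynomial of degree $k-1$ in $\alpha$ and a polynomial of degree $k$ in $\beta$. Both have simple real roots by Lemma \ref{lem:cover}(3). So there are $k(k-1)$ transverse real intersections near each point of $Y_a\cap Y_b$. By B\'ezout's theorem there are no others. The second assertion is proved in the same way, rescaling one coordinate only.
\end{proof}

\begin{definition}
A \emph{triangle} $(a,b;A)$ on a surface $Y$ consists of a frame $(a,b)$ and a linear form $A$, in general position, such that
\begin{enumerate}
\item[(T1)] the frame fits $\cut1A$ and $\cut A1$;
\item[(T2)] the frames $(a',b')$ on $Y_b$ and $(a'',b'')$ on $Y_a$ extend to squares $(a',b';a,A)$ and $(a'',b'';b,A)$;
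\item[(T3)] the curve $Y_A$ carries a square $(a,b;p,q)$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:triangle}
The plane is balanced, and three general lines in it form a triangle. The squares are given by Example \ref{ex:square}. No pockets are required in $\RR\PP^2$, since $P_{\PP^2}(e)=0$ for $e\le2$.
\end{example}

\begin{proposition}\label{prop:triangle}
Let $Y$ be a balanced surface with a triangle $(a,b;A)$. There are quadrics $h$ arbitrarily close to $b^2$ such that, for all small $\epsilon$, the double cover $X$ defined by $(1,a,h)$ is balanced and has a triangle $(u,v;A)$.
\end{proposition}

\begin{proof}
Follow the proof of Proposition \ref{prop:double}, choosing $h'$ for all four backgrounds of the square on $Y_b$. This gives (T1). By Lemmas \ref{lem:real} and \ref{lem:cover}(4), the surface $X$ is balanced.

The curve $X_u=Y_h$ is a small perturbation of the double cover of $Y_b$. By Lemma \ref{lem:curve} it carries the square $(u',v';a,A)$. Since $a=v$ on $X_u$, this gives (T2) for $X_u$, and $\iota$ gives it for $X_v$.

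The restriction of $h$ to $Y_A$ is close to $b^2$, and it has totally real zeros by Lemma \ref{lem:real}. So Lemma \ref{lem:curve} shows that $(u,v;p,q)$ is a square on $X_A$.
\end{proof}

\begin{proposition}\label{prop:spend}
Let $Y$ be a balanced surface with a triangle $(a,b;A)$, and let $d\ge2$. Then $Y$ has a balanced Harnack cover $X$ of degree $d$ with a frame $(\ell,A)$ that fits $\cut11$, and with $X_\ell\cap X_A$ totally real.
\end{proposition}

\begin{proof}
Take a sequence adapted to $\cut1A$ and $\cut A1$ as in Proposition \ref{prop:adapted} and Lemma \ref{lem:real}. Build $g_d$ from a sequence $(g'_j)$ on $Y_b$ that is adapted to all four backgrounds of the square $(a',b';a,A)$. Then $X$ is balanced, and $X_\ell\cap X_A=Y_{g_d}\cap Y_A$ is totally real. By Proposition \ref{prop:pockets}, the statements $\cut1{A\ell}$, $\cut\ell A$ and $\cut A\ell$ hold on $X$. This gives (F1).

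The curve $X_\ell=Y_{g_d}$ is a small perturbation of a Harnack cover of $Y_b$, with $b$ as the new coordinate. So on $X_\ell$ we have
\begin{equation}\label{eq:Xl}
\cut1{Aab},\qquad \cut a{Ab},\qquad \cut b{Aa}.
\end{equation}
The zeros of $b$ on $X_\ell$ come from those of $g'_d$ on $Y_b$, and the zeros of $a$ lie over $Y_a\cap Y_b$. Both are totally real. Thus $(a,b)$ is a frame on $X_\ell$ that fits $\cut1A$.

The curve $X_A$ is the Harnack cover of $Y_A$ defined by the restrictions of the $g_k$. By Lemma \ref{lem:curve} we may assume that these are adapted to the backgrounds of the square $(a,b;p,q)$. So on $X_A$ we have
\begin{equation}\label{eq:XA}
\cut1{\ell pq},\qquad \cut p{\ell q},\qquad \cut q{\ell p},
\end{equation}
and $p,q$ have totally real zeros. Thus $(p,q)$ is a frame on $X_A$ that fits $\cut1\ell$. This proves (F2).

The closure of a pocket of $\cut\ell A$ meets $X_\ell$ in ovals on which $A\ne0$. If $g$ is the genus of $X_\ell$, there are at most $g$ such ovals, by Harnack's bound and because $A$ has real zeros. By \eqref{eq:Xl} there are at least $g$ ovals on which $Aab\ne0$. So $ab\neq0$ on every oval on which $A\neq 0$. This is (F3) for $X_\ell$. The same argument with \eqref{eq:XA} gives it for $X_A$.
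\end{proof}

\subsection{Proof of the Main Theorem for surfaces}

By Example \ref{ex:triangle} and Proposition \ref{prop:triangle}, there is a balanced surface with a triangle that is cut out by any given number of quadrics. Proposition \ref{prop:spend} adds one equation of arbitrary degree. Using the frame $(\ell,A)$, Proposition \ref{prop:adapted} and Lemma \ref{lem:real}, we add a second one.

Each surface so obtained is balanced. On each of them $\cut1w$ holds for some linear form $w$ with real zeros; for the last one this follows from Proposition \ref{prop:pockets}, as in the proof of Theorem \ref{thm:components}. Lemma \ref{lem:balanced} completes the proof. \qed

\section{Threefolds}

For a threefold, the Euler characteristic and the number of components do not determine the Betti numbers. We therefore add homological conditions to the induction. We begin with a consequence of the existence of a triangle.

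\begin{lemma}\label{lem:ovals}
Let $Y$ be a balanced surface with a triangle $(a,b;A)$. Then $Y$ and $Y_A$ are maximal, and $\RR Y_A$ lies in one component of $\RR Y$. The zeros of $a$ on $Y_A$ lie on one oval, and all other ovals of $Y_A$ are null-homologous in $\RR Y$.
\end{lemma}

\begin{proof}
By $\cut1{Aa}$ and Lemma \ref{lem:balanced}, the surface is maximal and exactly one of its $p_g+1$ components, say $\Sigma$, meets $Y_{Aa}$. Let $g$ be the genus of $Y_A$. By (T3) and Harnack's bound, $Y_A$ has $g+1$ ovals, and $a$ vanishes on exactly one of them.

By $\cut Aa$ and \eqref{eq:adj}, at least $g$ pockets of $\cut Aa$ lie in $\Sigma$. Their boundaries are sums of the other $g$ ovals. These sums are linearly independent, because the closures of the pockets do not cover $\Sigma$. So each of the $g$ ovals bounds.
\end{proof}

\subsection{Hinges}

\begin{definition}
Let $a,b$ be linear forms in general position on a threefold $Y$. Put $H=Y_a$, $B=Y_b$ and $K=H\cap B$. We call $(a,b)$ a \emph{hinge} if
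\begin{enumerate}
\item[(H1)] $Y$ and $H$ are maximal;
\item[(H2)] $B$ is balanced and has a triangle $(a',b';a)$;
\item[(H3)] $\RR K$ lies in one component of $\RR H$, and the ovals of $K$ on which $a'\ne0$ are null-homologous in $\RR H$;
\item[(H4)] the inclusions $\RR H\setminus K\to\RR Y\setminus B$ and $\RR B\setminus K\to\RR Y\setminus H$ are zero on reduced homology.
\end{enumerate}
\end{definition}

Two planes in $\PP^3$ form a hinge, by Example \ref{ex:triangle}. Part (3) of the Main Theorem therefore follows from the next result.

\begin{proposition}\label{prop:hinge}
If $Y$ has a hinge $(a,b)$, then for a suitable $h$ and small $\epsilon$ the double cover $X$ defined by $(1,a,h)$ has the hinge $(v,u)$.
\end{proposition}

Apply Proposition \ref{prop:triangle} to $B$, obtaining $h'$ and $\epsilon'$. Take $h'$ so close to $b'^2$ that it is positive at the zeros of $a'$ on $K$. Define $h$ by \eqref{eq:h} with $t$ small, and put $S=Y_h$ and $C=S\cap H$. By Section \ref{sec:thick}, the surface $S$ is balanced and has a triangle $(u',v';a)$. By Lemma \ref{lem:ovals}, both $S$ and $C$ are maximal.

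The sections $X_u$ and $X_v$ both project isomorphically onto $S$, and their intersection projects onto $C$. So (H2) holds for $X$. Lemma \ref{lem:ovals} gives (H3) and the maximality of $X_v$. It remains to prove (H4) and the maximality of $X$.

\subsection{The inclusions}

For small $t$, the surface $\RR S$ lies in a tubular neighborhood of $\RR B$, which we choose compatible with the transverse hypersurface $\RR H$. So the inclusion $\RR S\setminus C\to\RR Y\setminus H$ factors up to homotopy through $\RR B\setminus K$. By (H4) it is zero on reduced homology.

Choose finitely many cycles that generate the reduced homology of $\RR S\setminus C$, and chains that they bound in $\RR Y\setminus H$. On the compact support of these chains $a\ne0$. For small $\epsilon$, the smaller root $u$ of $u(u+a)+\epsilon h=0$ defines a continuous section of $\RR X\to\RR Y$ over this support. On this section $v\ne0$, and $u=0$ over $S$. Lifting the chains, we see that $\RR X_u\setminus X_v\to\RR X\setminus X_v$ is zero on reduced homology. The symmetry $\iota$ gives the other half of (H4).

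\subsection{Maximality}

Put $H^\pm=\{x\in\RR H\mid \pm h(x)\ge0\}$. These are compact surfaces with common boundary $\RR C$.

\begin{lemma}\label{lem:ranks}
The map $H_*(H^-)\to H_*(\RR H)$ has rank $1$, and the map $H_*(H^+)\to H_*(\RR Y)$ has rank at most $2$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, the nonempty set $H^-$ lies in a thin tubular neighborhood of $\RR K$ in $\RR H$. We may assume that the fibers through the zeros of $a'$ on $K$ lie in $\{a'=0\}$. On these fibers $h=b^2+\epsilon't^2h'>0$. So the inclusion of $H^-$ factors up to homotopy through $\RR K\setminus\{a'=0\}$. The first assertion now follows from (H3).

For the second we consider each degree. In degree $0$ the rank is at most $1$, by (H4). In degree $2$, the closed components of $H^+$ are components of $\RR H$ disjoint from $H^-$. They are disjoint from $K$ by (H3), so they bound in $\RR Y$ by (H4). In degree $1$ we use the exact sequence
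\[
H_1(\RR H\setminus K)\to H_1(\RR H)\to H_0(\RR K).
\]
The second map is Poincar\'e dual to $H_1(\RR K)\to H_1(\RR H)$. That map has rank at most $1$, by (H3) and Lemma \ref{lem:ovals} applied to $B$. The image of the first map dies in $\RR Y$ by (H4). So the rank in degree $1$ is at most $1$.
\end{proof}

Every compact manifold $N$ satisfies $b_*(N)=b_*(N,\partial N)$ by duality, and hence $2b_*(N)\ge b_*(\partial N)$. With Lemma \ref{lem:ranks} this gives
\begin{equation}\label{eq:Hplus}
\begin{aligned}
b_*(H^+)=b_*(\RR H,H^-)&=b_*(\RR H)+b_*(H^-)-2\\
&\ge b_*(H)+\tfrac12b_*(C)-2.
\end{aligned}
\end{equation}

The equation of $X$ can be written as $(u+v)^2=\Delta$, where $\Delta=a^2-4\epsilon h$. Put $Y^\pm=\{x\in\RR Y\mid\pm\Delta(x)\ge0\}$. For small $\epsilon$ the set $Y^-$ deformation retracts onto $H^+$. To see this, use a tubular neighborhood of $\RR H$ along whose fibers $h/|x|^2$ is constant near $\RR C$. By Lemma \ref{lem:ranks},
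\begin{equation}\label{eq:Yplus}
b_*(Y^+)=b_*(\RR Y,Y^-)\ge b_*(Y)+b_*(H^+)-4.
\end{equation}

The map $\RR X\to Y^+$ is a double covering folded along the boundary. Its Smith sequence is
\[
\cdots\to H_j(Y^+,\partial Y^+)\to H_j(\RR X)\to H_j(Y^+)\xrightarrow{\ \delta\ }H_{j-1}(Y^+,\partial Y^+)\to\cdots,
\]
where $\delta$ is the cap product with the class of the covering over the interior. That class is $w_1(\mathcal O(1))$, which is dual to $\RR H\cap Y^+=H^-$. So $\delta$ factors through the map $H_*(H^-)\to H_*(H^-,\partial H^-)$.

This map is zero. In degrees $0$ and $2$ this is because $H^-$ has no closed component. In degree $1$ the map is the intersection form of $H^-$, which vanishes because the $1$-cycles of $H^-$ bound in $\RR H$, by Lemma \ref{lem:ranks}. Thus $\delta=0$, and \eqref{eq:Hplus} and \eqref{eq:Yplus} give
\[
b_*(\RR X)=2b_*(Y^+)\ge 2b_*(Y)+2b_*(H)+b_*(C)-12.
\]

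On the complex side, $X$ is a double cover of $Y$ branched along $Y_\Delta$. By Section \ref{sec:thick}, the surface $Y_\Delta$ is diffeomorphic to a double cover of $H$ branched along $C$. So $\chi(X)=2\chi(Y)-2\chi(H)+\chi(C)$. By the Lefschetz theorem, the total Betti number of a complete intersection of dimension $3$, $2$, $1$ is $8-\chi$, $\chi$, $4-\chi$ respectively. Therefore
\[
b_*(X)=2b_*(Y)+2b_*(H)+b_*(C)-12,
\]
and $X$ is maximal. This proves Proposition \ref{prop:hinge} and completes the proof of the Main Theorem. \qed

\begin{remark}\label{rem:limits}
Each Harnack cover of degree greater than two uses two hyperplane sections and returns one. A square has four and a triangle has three, which accounts for the numbers three and two in Theorem \ref{thm:main}. The method does not give maximal curves of multidegree $(d,d,d,d)$ for general $d$. For intersections of quadrics of dimension four or more it gives only Theorem \ref{thm:components}.
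\end{remark}

\end{document}
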